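\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Asymptotic extremality of the regular simplex]{Quotients of outer and inner radii and asymptotic extremality of the regular simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Outer radius, inner radius, enclosing cylinder, regular simplex, Perel'man--Pukhov quotient, isotropic measure, expander graph}

\begin{document}

\begin{abstract}
The theorems of Jung and Steinhagen state that the regular simplex maximizes the quotient $R_{n-i+1}/r_i$ of outer and inner radii in $\E^n$ for $i=1$ and $i=n$. The same has been conjectured for all $i$. We prove this conjecture asymptotically, with the sharp constant, for all $i\ge(1-c)n$, where $c>0$ is an absolute constant. The proof reduces the problem to a semidefinite program and then to a clustering statement for nearly isotropic measures. In the second part of the paper, we show that a restriction on $i$ is necessary: if $i/n$ tends to a small positive number, then polytopes built from expander graphs exceed the simplex by a constant factor.
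\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in Euclidean space $\E^n$. Its \emph{outer $j$-radius} $R_j(K)$ is the least circumradius of an orthogonal projection of $K$ onto a $j$-dimensional linear subspace (a \emph{$j$-space}). Its \emph{inner $i$-radius} $r_i(K)$ is the largest radius of an $i$-dimensional ball in $K$. For $1\le i\le n$ and $j=n-i+1$ put
\[
\Phi(n,i)=\sup_K\frac{R_j(K)}{r_i(K)},\qquad
\sigma(n,i)=\sqrt{\frac{i(i+1)\,j}{n+1}} .
\]
The quotient of the regular simplex equals $\sigma(n,i)$, except for even $n$ and $i\in\{2,n\}$, where it is larger by a factor $1+O(n^{-2})$. We prove two theorems.

\begin{thm}\label{th1}
There is an absolute constant $c>0$ such that
\[
\Phi(n,i)=(1+o(1))\,\sigma(n,i)\qquad(n\to\infty),
\]
uniformly for $(1-c)n\le i\le n$.
\end{thm}

Thus Steinhagen's theorem extends, with the asymptotically sharp constant, to a positive proportion of all indices. It does not extend to all of them.

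\begin{thm}\label{th2}
There is an absolute constant $c>0$ such that for $100\,n^{2/3}\le i\le cn$,
\[
\Phi(n,i)\ge\bigl(1+10^{-5}(i/n)^2\bigr)\,\sigma(n,i).
\]
\end{thm}

Pukhov \cite{Pu79} and Perel'man \cite{Pe} proved $\Phi(n,i)\le i+1$. The values $\Phi(n,1)$ and $\Phi(n,n)$ are given by the theorems of Jung and Steinhagen and are attained by the regular simplex. The conjecture that the simplex is extremal for every $i$ is recorded in \cite{GM,GMR}. The radii of the simplex itself are known from work of Ball \cite{Ba}, Pukhov \cite{Pu80} and Brandenberg \cite{Br}, completed by Brandenberg and Theobald \cite{BT}.

The bound $i+1$ was improved for $(n,i)=(3,2)$ in \cite{Pe} and for $i\in\{2,n-1\}$ in \cite{GM}. Recently, Gonz\'alez Merino, Mar\'in Gimeno and Runge \cite{GMR} improved further small cases and showed $\Phi(n,i)\le 2^{n-i}\sqrt{j(i+1)}$. This has the right order when $n-i$ is fixed, and it is better than $i+1$ only when $n-i=O(\log n)$. Theorem~\ref{th1} removes the factor $2^{n-i}$ and reaches $n-i=cn$.

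Suppose that $i\to\infty$ and $i/n\to\alpha$. Together with the bound $i+1$, our results show that the simplex is asymptotically extremal for $\alpha=0$ and for $1-c\le\alpha\le1$, but not for $0<\alpha\le c$. In the language of approximation theory, $\Phi(n,i)$ is the best constant in the comparison of the Kolmogorov width $d_{i-1}$ with the Bernstein width $b_{i-1}$ of convex sets in $\E^n$; see \cite{Ul} for such comparisons in normed spaces.

The main step towards Theorem~\ref{th1} concerns a measure $\nu$ on $\R^m$ with
\[
\nu(\R^m)=m,\qquad \int xx^T\,d\nu\approx I .
\]
For the regular simplex, $\nu$ consists of unit masses at an orthonormal basis, and a largest ball of codimension $j$ is found by deleting $j$ vertices. For general $\nu$ we delete a set of mass about $j$, which causes an error. We show that either convexity compensates for this error, or $\nu$ splits into clusters from which a better set can be assembled.

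Section~\ref{se:prelim} provides notation and three lemmas. Section~\ref{se:small} treats $j=o(n)$. Section~\ref{se:sdp} passes from outer radii to measures, and Section~\ref{se:clusters} carries out the deletion argument and finishes the proof of Theorem~\ref{th1}. Theorem~\ref{th2} is proved in Section~\ref{se:expander}. Section~\ref{se:final} discusses the remaining range.

\section{Preliminaries}\label{se:prelim}

We write $x\cdot y$ for the scalar product, $\B^n$ for the unit ball and $P_E$ for the orthogonal projection onto a subspace $E$. For matrices, $\|A\|$ is the operator norm, $\|A\|_F$ the Frobenius norm and $\preceq$ the semidefinite order. The $k$-th largest eigenvalue of a symmetric matrix $M$ is $s_k(M)$. We put $m=n+1$. All radii are monotone and homogeneous, so it suffices to consider full-dimensional polytopes $K$.

A \emph{partition of unity} on $K$ is a finite family of affine functions $\lambda_l(x)=\alpha_l+b_l\cdot x$ that are nonnegative on $K$ and sum to $1$. For a subspace $E\ne\{0\}$ let
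\[
\rho(E)=\sup\sum_l\|P_Eb_l\| ,
\]
the supremum being taken over all partitions of unity on $K$.

\begin{lemma}\label{dual}
The supremum is attained by a partition with at most $m$ members, and $1/r_i(K)=\min\{\rho(E):\dim E=i\}$.
\end{lemma}

\begin{proof}
If $z+r(\B^n\cap E)\subset K$, then $\lambda_l(z)\ge r\|P_Eb_l\|$ for all $l$, and so $r\rho(E)\le1$. The largest such $r$ is the value of a linear program whose constraints are these inequalities for the affine functions $\lambda_l$ defining the facets. A basic optimal solution of the dual program consists of numbers $t_l\ge0$, at most $m$ of them nonzero, with $\sum t_l\lambda_l\equiv r$ and $\sum t_l\|P_Eb_l\|=1$. The functions $t_l\lambda_l/r$ form the required partition.
\end{proof}

The next lemma is a form of the volume argument that gives the factor $\sqrt{e}$ in Pukhov's bound for symmetric bodies \cite{Pu79}; see also \cite{Ul}.

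\begin{lemma}\label{volume}
Let $X\subset\E^n$ be a compact spanning set and $1\le k\le n$. There are a probability measure $\mu$ on $X$ and a $(k-1)$-space $L$ such that $M=\int xx^Td\mu$ satisfies
$s_k(M)\ge\dist(x,L)^2/(ek)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Choose $\mu$ to maximize $s_1(M)\cdots s_k(M)$, and let $L$ be spanned by the first $k-1$ eigenvectors. For $x\in X$ and $t=1/k$, the matrix $(1-t)M+txx^T$ is a competitor, and it dominates $(1-t)P_LMP_L+txx^T$. The product of the $k$ largest eigenvalues of the latter is
$t(1-t)^{k-1}s_1(M)\cdots s_{k-1}(M)\dist(x,L)^2$. Finally, $t(1-t)^{k-1}\ge1/(ek)$.
\end{proof}

As a consequence, we can afford to lose a few dimensions of the inscribed ball.

\begin{lemma}\label{restore}
For $1\le d<i$ and $j=n-i+1$,
\[
\frac{R_j(K)}{r_i(K)}\le\frac{R_j(K)}{r_{i-d}(K)}+4\sqrt{nd}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{volume} to $X=K-K$ with $k=i$. Some point of $X$ has distance at least $R_j(K)$ from $L$, so $s_i(M)\ge R_j(K)^2/(ei)$. Let $E$ be an $(i-d)$-space with $\rho(E)=1/r_{i-d}(K)$. Choose a $d$-space $F\perp E$ in the span of the first $i$ eigenvectors of $M$. With the pseudoinverse $M^+$, every partition of unity satisfies
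\[
P_Fb_l=\int(b_l\cdot x)\,P_FM^+x\,d\mu,\qquad \sum_l|b_l\cdot x|\le2\quad(x\in X).
\]
Hence $\rho(F)\le2(\tr P_FM^+)^{1/2}\le2\sqrt{eid}/R_j(K)$. Now use $\rho(E+F)\le\rho(E)+\rho(F)$.
\end{proof}

\section{Enclosing $j$-cylinders for small $j$}\label{se:small}

We need two standard facts. The first is the little Grothendieck theorem (see \cite[Section~5]{Pi}). If a matrix $B$ satisfies $\|By\|^2\le a$ whenever $\max_l|y_l|\le1$, then there is a probability vector $(p_l)$ with $\|By\|^2\le\frac\pi2a\sum p_ly_l^2$ for all $y$.

The second concerns a matrix $Y$ with $j$ columns and independent random signs as entries. For a unit vector $\xi$ and $0<\eps<1$, the Hanson--Wright inequality \cite{RV} shows that $\|BY\xi\|^2$ deviates from $\|B\|_F^2$ by more than $\frac\eps2\|B\|_F^2$ with probability at most $2\exp(-c_0\eps^2\|B\|_F^2/\|B\|^2)$. We apply this to a $\frac14$-net of at most $9^j$ unit vectors. It follows that, for a suitable absolute constant $c_1>0$ and $j\le c_1\eps^2\|B\|_F^2/\|B\|^2$, some $Y$ satisfies
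\begin{equation}\label{hw}
\|BY\xi\|^2\ge(1-\eps)\|B\|_F^2\|\xi\|^2\qquad\text{for all }\xi\in\R^j .
\end{equation}

\begin{prop}\label{smallj}
There is an absolute constant $c_2>0$ such that $\Phi(n,i)\le\sqrt{jm}/(1-4\eps)$ whenever $0<\eps\le1/8$ and $j=n-i+1\le c_2\eps^4m$.
\end{prop}

\begin{proof}
Normalize $r_i(K)=1/\sqrt m$. Let $X$ be the set of all $\theta$ for which there is a number $a_\theta$ with $|\theta\cdot x-a_\theta|\le1$ on $K$. If $M=\int\theta\theta^Td\mu$ for a probability measure $\mu$ on $X$, then
\begin{equation}\label{slabs}
R_j(K)^2\le1/s_j(M).
\end{equation}
Indeed, the function $\int(\theta\cdot x-a_\theta)^2d\mu$ is at most $1$ on $K$, and it is at least $(x-x_0)^TM(x-x_0)$, where $x_0$ is a minimum point.

Apply Lemma~\ref{volume} to $X$ with $k=j$, and let $P$ be the projection onto the $i$-space $L^\perp$. If $\|P\theta\|^2\ge e$ for some $\theta\in X$, then \eqref{slabs} gives $R_j(K)\le\sqrt j$ and we are done. So assume $\|P\theta\|^2\le e$ on $X$.

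By Lemma~\ref{dual} there is a partition of unity with at most $m$ members and $\sum\|Pb_l\|\ge\sqrt m$. We have $\sum y_lb_l\in X$ whenever $\max|y_l|\le1$. Hence there is a probability vector $(p_l)$ with
\[
\Bigl\|\sum y_lPb_l\Bigr\|^2\le5\sum p_ly_l^2\qquad\text{for all }y .
\]
Discard the indices with $p_l>1/(\eps^2m)$. There are at most $\eps^2m$ of them, and since $\|Pb_l\|^2\le5p_l$, they contribute at most $3\eps\sqrt m$ to $\sum\|Pb_l\|$. The matrix $B$ formed by the remaining columns $Pb_l$ therefore satisfies
\[
\|B\|_F\ge1-3\eps,\qquad\|B\|^2\le5/(\eps^2m).
\]
Take $Y=(y_{ls})$ as in \eqref{hw} and put $\theta_s=\sum_ly_{ls}b_l\in X$ for $1\le s\le j$. Then $\|\sum\xi_s\theta_s\|\ge\|BY\xi\|\ge(1-4\eps)\|\xi\|$. So $M=\frac1j\sum\theta_s\theta_s^T$ has $s_j(M)\ge(1-4\eps)^2/j$, and \eqref{slabs} gives the claim.
\end{proof}

\section{Reduction to a semidefinite optimization problem}\label{se:sdp}

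We use the semidefinite relaxation of the outer radius due to Varadarajan, Venkatesh, Ye and Zhang \cite{VVYZ}. By itself this relaxation is not asymptotically tight, as the ball shows. It becomes tight enough once a penalty involving the John ellipsoid is added.

Let $Q^{1/2}\B^n$ be the ellipsoid of maximal volume in $K$, translated to the origin. By John's theorem \cite{Jo} there are at most $n(n+3)/2$ unit vectors $u_k$ and weights $c_k>0$ such that $\sum c_ku_k=0$, $\sum c_ku_ku_k^T=I$, and $u_k\cdot x\le1$ on $Q^{-1/2}K$. The identity $x=\sum\frac1nc_k(1-u_k\cdot x)(-nu_k)$ shows that
\begin{equation}\label{john}
K\subset\conv\{v_k\},\qquad v_k=-nQ^{1/2}u_k .
\end{equation}

\begin{lemma}\label{round}
Fix $\eps\in(0,1)$ and let $j'=j+\lceil\eps n\rceil\le n$. There is a probability measure $\mu$ on the vertices of $K$, with covariance matrix $\Sigma$, such that the sum $V$ of the $j'$ smallest eigenvalues of $\Sigma+\eps^2nQ$ satisfies
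\[
R_j(K)^2\le(1+o(1))\,V .
\]
The term $o(1)$ depends only on $n$ and $\eps$.
\end{lemma}

\begin{proof}
Consider $\tr\Theta(\Sigma_\mu+\eps^2nQ)$ for $0\preceq\Theta\preceq I$ with $\tr\Theta=j'$, and for probability measures $\mu$ on the vertices. This function is linear in $\Theta$ and concave in $\mu$. Let $(\Theta,\mu)$ be a saddle point, minimizing in $\Theta$ and maximizing in $\mu$. Its value is $V$. Let $z$ be the barycenter of $\mu$. Moving a small mass to a vertex shows that
\[
(x-z)^T\Theta(x-z)\le\tr\Theta\Sigma\le V\qquad(x\in K).
\]
Also $\tr\Theta Q\le V/(\eps^2n)$.

Let $\Pi$ be the projection that removes the first $d=\lceil\eps n/4\rceil$ eigenvectors of $\Theta^{1/2}Q\Theta^{1/2}$, and put $\Theta_1=\Theta^{1/2}\Pi\Theta^{1/2}$. Then $\Theta_1\preceq\Theta$, $\tr\Theta_1\ge j'-d$, and
\[
v_k^T\Theta_1v_k\le n^2\tr(\Theta Q)/d\le4V/\eps^3 .
\]
Round the eigenvalues of $\Theta_1$ down to multiples of $\eps/4$. For each resulting eigenvalue $\theta>0$ whose eigenspace $F_\theta$ has dimension $n_\theta\ge\sqrt n$, choose a uniformly random subspace of $F_\theta$ of dimension $d_\theta=\lfloor\theta n_\theta\rfloor$. Let $J$ be the sum of these subspaces and let $\Theta_2=\sum(d_\theta/n_\theta)P_{F_\theta}\preceq\Theta_1$. For large $n$,
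\[
\dim J\ge j'-d-\eps n/4-(4/\eps)(\sqrt n+1)\ge j .
\]
The squared length of the projection of a fixed vector onto a random $d_\theta$-space is within a factor $1\pm\eta$ of its mean, except with probability $2\exp(-\eta^2d_\theta/12)$; see \cite{DG}. Take $\eta=n^{-1/5}$. For large $n$, some $J$ then satisfies $|v^T(P_J-\Theta_2)v|\le\eta\,v^T\Theta_2v$ for all $v=v_k\pm v_l$. By polarization, $|v_k^T(P_J-\Theta_2)v_l|\le4\eta V/\eps^3$. Now \eqref{john} gives, for $x\in K$,
\[
\|P_J(x-z)\|^2\le(x-z)^T\Theta_2(x-z)+16\eta V/\eps^3\le(1+16\eta/\eps^3)V.\qedhere
\]
\end{proof}

\section{Clusters in nearly isotropic measures}\label{se:clusters}

We now work in homogeneous coordinates. Let $X\subset\R^m$ be finite. A partition of unity on $X$ is a finite family of linear functions $\lambda_l(x)=b_l\cdot x$ that are nonnegative and sum to $1$ on $X$. Let $\nu$ be a measure on $X$ of total mass $m$. For $U\subset X$ put $S_U=\int_Uxx^Td\nu$.

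\begin{prop}\label{core}
There are absolute constants $\beta_0,C_0>0$ with the following property. Let $j\le\beta_0m$ be a positive integer. Let $\Xi\succeq0$ satisfy $\sum_l\|\Xi^{1/2}b_l\|\le\zeta$ for every partition of unity. Suppose that $S=S_X+\Xi$ is invertible, $S\preceq I$ and $\rank(I-S)\le j$. Put $D=\tr(I-S)$ and $\Delta=D+\zeta+1$. Then there is an orthogonal projection $P$ of rank at least $m-j$ such that every partition of unity satisfies
\[
\sum_l\|Pb_l\|\le m-j+C_0\Delta .
\]
\end{prop}

\begin{proof}
Write $\xi_l=\|\Xi^{1/2}b_l\|$, and note that $\|\Xi b_l\|\le\xi_l$. If $3D>j$, let $P$ project onto $\ker(I-S)$. Then $Pb_l=\int\lambda_lPx\,d\nu+P\Xi b_l$, and so
\[
\sum\|Pb_l\|\le\int\|x\|\,d\nu+\zeta\le m+\zeta\le m-j+3\Delta .
\]
From now on assume $3D\le j$.

\smallskip\noindent\emph{Step 1: the set to be deleted.}
The function $\Gamma(A)=\tr(A-A^2)$ is subadditive on positive semidefinite matrices, and $\Gamma(A)=\Gamma(I-A)\le\tr A$. For $U\subset X$ define
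\begin{gather*}
t(U)=\tr S_U,\qquad\gamma(U)=\Gamma(S_U)\ge0,\qquad\chi(U)=t(U)-\nu(U),\\
\Lambda(U)=2(j-t(U))+\tfrac12\chi(U)+5\gamma(U).
\end{gather*}
Call $U$ \emph{admissible} if $t(U)+2\gamma(U)\le j-3D$. Fix an admissible $U$ minimizing $\Lambda(U)$, and write $\Lambda=\Lambda(U)$. The empty set is admissible, so $\Lambda\le2j$.

Let $\nu'$ be the restriction of $\nu$ to $U^c=X\setminus U$, and put
\[
S'=S_{U^c}+\Xi,\qquad\gamma'=\Gamma(S')=\Gamma(S_U+I-S)\le\gamma(U)+D .
\]
Let $P$ be the spectral projection of $S'$ for the interval $[\frac12,1]$, and let $P^\perp=I-P$. Then $\tr P^\perp S'\le2\gamma'$, and hence
\[
\rank P\ge\tr S'-2\gamma'\ge m-t(U)-2\gamma(U)-3D\ge m-j .
\]

Fix a partition of unity. Write $Pb_l=p_lu_l$ with $p_l\ge0$ and unit vectors $u_l$ in the range of $P$. Put
\[
w_l=\int\lambda_l\,d\nu',\qquad\delta_l=\int\lambda_l\|x-u_l\|^2d\nu',\qquad\delta=\sum_l\delta_l .
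\]
Let $Z$ be the inverse of $S'$ on the range of $P$ and zero on its kernel. Then $Pb_l=\int\lambda_lZx\,d\nu'+Z\Xi b_l$. Taking the scalar product with $u_l$ and summing gives
\[
\sum_lp_l\le\frac12\sum_l\int\lambda_l\bigl(1+\|Zx\|^2-\|Zx-u_l\|^2\bigr)d\nu'+2\zeta .
\]
For $\frac12\le s\le1$ we have $1/s-s\le6s(1-s)$ and $(1-s)^2/s\le2s(1-s)$. Since $S_{U^c}\preceq S'$, this yields
\begin{gather*}
\int\|Zx\|^2d\nu'\le t(U^c)+\tr(Z^2-P)S'\le m-t(U)-\tr\Xi+6\gamma',\\
\int\|Zx-x\|^2d\nu'\le\tr(Z-I)^2S'\le2\gamma' .
\end{gather*}
Using also $\|Zx-u_l\|^2\ge\frac12\|x-u_l\|^2-\|Zx-x\|^2$, we obtain
\begin{equation}\label{gain}
\sum_lp_l\le m-j+\Lambda+4\Delta-\Bigl(j-t(U)+\gamma(U)+\tfrac12\tr\Xi+\tfrac14\delta\Bigr).
\end{equation}
We may assume $\sum p_l>m-j+5\Delta$. Then \eqref{gain} shows that
\begin{equation}\label{allsmall}
j-t(U),\ \ \gamma(U),\ \ \gamma',\ \ \tr\Xi,\ \ \delta,\ \ \Delta,\ \ |\chi(U)|\quad\text{are all }O(\Lambda),
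\end{equation}
where the bound on $\chi(U)$ follows from the definition of $\Lambda$. All implied constants in this proof are absolute and independent of $\beta_0$. In particular, $\nu(U)\le j+O(\Lambda)$. By \eqref{gain}, it remains to prove $\Lambda=O(\Delta)$.

\smallskip\noindent\emph{Step 2: most $u_l$ are centers of clusters.}
For a unit vector $u$ let $W(u)=\{x\in U^c:\|x-u\|\le\frac14\}$ and
\[
d(u)=\Bigl(1-\int_{W(u)}(u\cdot x)^2d\nu\Bigr)+\int_{W(u)}\|x-u\|^2d\nu .
\]
Both terms are nonnegative. Put $\bar w_l=\int\lambda_l\,d\nu$, and call $l$ \emph{hidden} if $\bar w_l>101w_l$. Then
\begin{equation}\label{hidden}
\sum_{l\text{ hidden}}w_l\le\nu(U)/100 .
\end{equation}
Call $l$ \emph{regular} if it is not hidden and $\delta_l,\xi_l<w_l/10$. The indices that are neither hidden nor regular have $\sum w_l\le10(\delta+\zeta)=O(\Lambda)$. We claim that
\begin{equation}\label{defects}
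\sum_{l\text{ regular}}w_l\,d(u_l)=O(\Lambda).
\end{equation}

Let $l$ be regular, and abbreviate $u=u_l$ and $W=W(u)$. From $S'b_l=\int\lambda_lx\,d\nu'+\Xi b_l$ we get
\[
p_l\ge\|PS'b_l\|\ge w_l-\sqrt{w_l\delta_l}-\xi_l\ge w_l/2 .
\]
Put $f=\lambda_l/p_l\ge0$ and $\kappa_l=b_l^TP^\perp S'b_l/p_l^2$. Then
\begin{gather*}
\int(f-u\cdot x)^2d\nu'\le\kappa_l,\qquad\int f^2d\nu'\le u^TS'u+\kappa_l,\\
\int f\,(u\cdot x)\,d\nu'\ge u^TS'u-\xi_l/p_l .
\end{gather*}
On $U^c\setminus W$ we have $u\cdot x\le20\|x-u\|^2$. Therefore
\[
\int_W(u\cdot x)^2d\nu\ge\int_W\bigl(2f\,(u\cdot x)-f^2\bigr)d\nu\ge u^TS'u-\kappa_l-\frac{2\xi_l+40\delta_l}{p_l}.
\]
At each point of $W$, either $f\ge\frac12$ or $|f-u\cdot x|\ge\frac14\ge\|x-u\|$. So $\int_W\|x-u\|^2d\nu\le2\delta_l/p_l+\kappa_l$. Altogether,
\begin{equation}\label{oneindex}
w_l\,d(u_l)\le w_l\,u_l^T(I-S')u_l+2w_l\kappa_l+O(\xi_l+\delta_l).
\end{equation}
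The first terms on the right sum to at most $2\int x^T(I-S')x\,d\nu'+2\delta\le2\gamma'+2\delta$.

For the second terms, let $Y=S^{-1/2}P^\perp S'S^{-1/2}$. Then $0\preceq Y\preceq I$, and
\[
\tr Y=\tr SY+\tr(I-S)Y\le2\gamma'+D .
\]
We have $S^{1/2}b_l=\int\lambda_lS^{-1/2}x\,d\nu+S^{-1/2}\Xi b_l$, and the last vector has length at most $\xi_l$. By the Cauchy--Schwarz inequality,
\[
p_l^2\kappa_l=\|Y^{1/2}S^{1/2}b_l\|^2\le2\bar w_l\int\lambda_l\|Y^{1/2}S^{-1/2}x\|^2d\nu+2\xi_l^2 .
\]
For regular $l$ we have $p_l\ge w_l/2$, $\bar w_l\le101w_l$ and $\xi_l<w_l$. Thus the sum of $w_l\kappa_l$ over regular $l$ is $O(\tr Y+\zeta)=O(\Lambda)$. This proves \eqref{defects}.

\smallskip\noindent\emph{Step 3: disjoint clusters.}
Let $\eta=10^{-3}$. If $d(u)\le\eta$, then $W=W(u)$ satisfies
\begin{equation}\label{cluster}
0.6\le\nu(W)\le2,\qquad|t(W)-1|\le d(u),\qquad\gamma(W)\le4d(u).
\end{equation}
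The first bounds follow from $\frac34\le u\cdot x\le\frac54$ on $W$, and the second from $0\le\|x\|^2-(u\cdot x)^2\le\|x-u\|^2$. For the third, write $\gamma(W)=\int_Wx^T(I-S_W)x\,d\nu$ and bound the integrand by $2(1-u^TS_Wu)+2\|x-u\|^2$.

Suppose that $d(u),d(v)\le\eta$ and that $W(u)$ meets $W(v)$. Then $u\cdot x\ge\frac14$ on $W(v)$, so $\nu(W(v)\setminus W(u))\le16\eta$ and $\nu(W(u)\cap W(v))\ge\frac12$. Integrating $\|u-v\|^2\le2\|x-u\|^2+2\|x-v\|^2$ over the intersection gives $\|u-v\|^2\le8\eta$. In particular, $\|u-v\|\le\frac18$.

Call $l$ \emph{good} if it is regular and $d(u_l)\le\eta$. By \eqref{defects}, the indices that are neither hidden nor good have $\sum w_l=O(\Lambda)$. Go through the good indices in increasing order of $d(u_l)$, and select $W(u_l)$ if it is disjoint from all sets selected before. Then for every good $l$ there is a selected set $W(u)$ with $\|u-u_l\|\le\frac18$ and $d(u)\le d(u_l)$. This set contains all $x\in U^c$ with $\|x-u_l\|\le\frac18$. Consequently, the points of $U^c$ in no selected set have mass at most
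\[
64\delta+\sum_{l\text{ not good}}w_l\le\nu(U)/100+O(\Lambda).
\]

Now discard every selected set $W$ with $\sum_{l\text{ hidden}}\int_W\lambda_l\,d\nu>\nu(W)/2$. By \eqref{hidden}, the discarded mass is at most $\nu(U)/50$. Denote the remaining sets by $W_1,\dots,W_k$, and the values of $d$ at their centers by $d_1,\dots,d_k$. For $x\in W_s$ and good $l$, either $d_s\le d(u_l)$ or $\|x-u_l\|>\frac18$. Hence
\begin{equation}\label{sumd}
0.3\sum_sd_s\le\sum_s\sum_{l\text{ not hidden}}\int_{W_s}\lambda_l\,d_s\,d\nu
\le\sum_{l\text{ good}}w_ld(u_l)+64\delta+O(\Lambda)=O(\Lambda).
\end{equation}

The remainder $N=U^c\setminus\bigcup W_s$ satisfies
\begin{equation}\label{rest}
\nu(N)\le\frac j{30}+O(\Lambda),\qquad t(N)\le\frac j{10}+O(\Lambda),\qquad\gamma(N)=O(\Lambda).
\end{equation}
The second bound uses $t(N)\le2\nu(N)+2\delta$. The third follows from \eqref{allsmall}, \eqref{cluster} and \eqref{sumd}, because
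\[
I-S_N=S_U+\sum_sS_{W_s}+\Xi+(I-S).
\]
Since $\nu(U)+\nu(N)=O(j)$, we have $k\ge m/4$ if $\beta_0$ is small.

\smallskip\noindent\emph{Step 4: comparison with other admissible sets.}
Put $q=\frac12\chi+9\gamma$ and $h=\max\{0,-\chi(N)\}$. Since $\chi$ is additive and $\chi(X)\le0$,
\[
\sum_{s=1}^kq(W_s)\le h/2+O(\Lambda).
\]
Let $U_0$ be either $\emptyset$ or $N$, and suppose that $U_0$ is admissible. Add the sets $W_s$ to $U_0$ in increasing order of $q(W_s)$, as long as the sum of $t+2\gamma$ over all pieces stays at most $j-3D$. Each $W_s$ has $\frac12\le t+2\gamma\le2$. So at most $2j$ sets are added, and the final sum is at least $j-3D-2$. The values of $q$ on the added sets sum to at most $(2j/k)(h/2+O(\Lambda))$. By subadditivity of $\gamma$, the union $U'$ of all pieces is admissible, and
\begin{equation}\label{compare}
\Lambda\le\Lambda(U')\le6D+4+q(U_0)+4\beta_0h+O(\beta_0\Lambda).
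\end{equation}

We claim that $h=O(\Lambda)$. If $N$ is admissible and $h>0$, then \eqref{compare} with $U_0=N$ gives $0\le-h/2+4\beta_0h+O(\Lambda)$, and the claim follows. If $N$ is not admissible, then \eqref{rest} forces $j=O(\Lambda)$, and again $h\le\nu(N)=O(\Lambda)$.

Finally, \eqref{compare} with $U_0=\emptyset$ gives $\Lambda\le6D+4+O(\beta_0\Lambda)$. For small $\beta_0$ this implies $\Lambda=O(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume $\beta_0\le1/(2C_0+1)$. Put $c=\beta_0/2$, fix $0<\eps\le\beta_0/4$, and let $n$ be large and $i\ge(1-c)n$. Then $j'=j+\lceil\eps n\rceil\le\beta_0m$. Take $\mu$, $\Sigma$ and $V$ from Lemma~\ref{round}. Translate and scale $K$ so that $\mu$ has barycenter $0$ and the $j'$-th smallest eigenvalue of $m(\Sigma+\eps^2nQ)$ is $1$.

Let $X\subset\R^m$ consist of the points $(x,1)$, where $x$ is a vertex of $K$. Put $\nu=m\mu$ and $\Xi=(m\eps^2nQ)\oplus0$. Then
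\[
S=S_X+\Xi=m(\Sigma+\eps^2nQ)\oplus m .
\]
Partitions of unity on $X$ are the same as those on $K$. Since $K$ contains a translate of $Q^{1/2}\B^n$, their linear parts satisfy $\sum\|Q^{1/2}b_l\|\le1$. So we may take $\zeta=\eps m$.

Let $T=\max\{S,I\}^{-1/2}$, the maximum being taken eigenvalue by eigenvalue. Replacing $x$, $b_l$ and $\Xi$ by $Tx$, $T^{-1}b_l$ and $T\Xi T$ preserves $\zeta$ and turns $S$ into $\min\{S,I\}$. Hence Proposition~\ref{core} applies with $j'$ in place of $j$, and $V=(j'-D)/m$. We obtain a projection $P$ of rank at least $m-j'$ with
\[
\sum_l\|PT^{-1}b_l\|\le A+C_0D,\qquad A=m-j'+C_0(\eps m+1).
\]
As $T$ is a contraction, the ellipsoid $T^{-1}P\B^m$ contains the unit ball of its span. Intersecting this span with $\R^n\times\{0\}$ gives a subspace $E$ with $\dim E\ge n-j'$ and $\rho(E)\le A+C_0D$.

We have $\sqrt{1-D/j'}\le(1+D/(2j'))^{-1}$ and $C_0\le A/(2j')$. Lemmas~\ref{dual} and~\ref{round} therefore give
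\[
\frac{R_j(K)}{r_{n-j'}(K)}\le(1+o(1))\sqrt{\frac{j'-D}m}\,(A+C_0D)\le(1+o(1))\sqrt{\frac{j'}m}\,A .
\]
Since $n-j'=i-1-\lceil\eps n\rceil$, Lemma~\ref{restore} yields $\Phi(n,i)\le\sigma(n,i)+O(\sqrt\eps\,n)$ for large $n$. As $\eps$ was arbitrary,
\begin{equation}\label{additive}
\Phi(n,i)\le\sigma(n,i)+o(n)\qquad\text{uniformly for }i\ge(1-c)n .
\end{equation}

Now fix a new $\eps\in(0,1/8]$. For $j\ge c_2\eps^4m$, the value $\sigma(n,i)$ is of order $n$, and \eqref{additive} gives $\Phi(n,i)\le(1+o(1))\sigma(n,i)$. For smaller $j$, Proposition~\ref{smallj} and $\sigma(n,i)\ge(1-j/m)\sqrt{jm}$ give $\Phi(n,i)\le(1+O(\eps))\sigma(n,i)$. The regular simplex provides the lower bound.
\end{proof}

\section{Polytopes from expander graphs}\label{se:expander}

The construction uses expander codes \cite{SS} over the reals, in the spirit of their use for sparse recovery \cite{BGIKS}. Notation in this section is independent of Section~\ref{se:clusters}.

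Put $t=304$ and $\delta=1/100$. Consider bipartite graphs with $M$ \emph{variables} $q\in[M]=\{1,\dots,M\}$ of degree $t$ and $M/9$ \emph{checks} of degree $9t$. Let $H$ be the incidence matrix, whose rows $h_p\in\R^M$ are indexed by the checks, and let $\mathcal H$ be its row space.

\begin{lemma}\label{code}
There is $\eta>0$ such that for every large multiple $M$ of $9$ there is such a graph with $HH^T\succeq2tI$ and the following property. Every $S_0\subset[M]$ with $|S_0|\le\eta M$ is contained in a set $S$ for which there are vectors $f_1,\dots,f_M\in\R^M$, vanishing on $S$, with
\[
f_q-e_q\in\mathcal H,\qquad f_q=e_q\ \ (q\notin S),\qquad\sum_{q\in S}|f_q(q')|\le\delta\ \ (q'\in[M]).
\]
\end{lemma}

\begin{proof}
Choose the graph uniformly at random. Brito, Dumitriu and Harris \cite{BDH} proved that for fixed degrees $d_1>d_2$ the incidence matrix has, with probability tending to $1$, full rank and least positive singular value at least $\sqrt{d_1-1}-\sqrt{d_2-1}-o(1)$. This gives $HH^T\succeq2tI$.

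Next, with probability tending to $1$, every set $S$ of at most $3\eta M$ variables has a set $N(S)$ of at least $(t-2)|S|$ neighbors. To see this, expose the edges of a set of $a\le M/2$ variables one by one in the configuration model. Each edge hits a check seen before with conditional probability at most $18ta/M$. So the probability of failure is at most
\[
\sum_{1\le a\le3\eta M}\binom Ma2^{ta}(18ta/M)^{2a},
\]
which is $o(1)$ for small $\eta$. The model yields a simple graph with probability bounded away from $0$.

Starting with $S=S_0$, repeatedly add a variable that has at least four neighbors in $N(S)$. After $a$ steps, expansion gives $(t-2)(|S_0|+a)\le t|S_0|+(t-4)a$, that is, $a\le|S_0|$. So the process stops with $|S|\le2|S_0|$. By Hall's theorem there are disjoint sets $N^*(q)\subset N(\{q\})$ of size $t-2$ for $q\in S$.

Let $F$ be the $S\times[M]$ matrix with rows $\frac1{t-2}\sum_{p\in N^*(q)}h_p$, and let $F_S$ be its $S\times S$ block. The columns of $F_S-I$ have $\ell_1$-norm at most $2/(t-2)$. The columns of $F$ outside $S$ have $\ell_1$-norm at most $3/(t-2)$. Hence the columns of $F_S^{-1}F$ outside $S$ have $\ell_1$-norm at most $3/(t-4)=\delta$. For $q\in S$, let $e_q-f_q$ be the row $q$ of $F_S^{-1}F$.
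\end{proof}

Let $100\,n^{2/3}\le i\le cn$. Put $M=9\lfloor i/90\rfloor$ and write
\[
n+1+8M/9=2kM+k_0,\qquad0\le k_0<2M .
\]
If $c$ is small, then $M$ and $k$ are as large as we wish, $10M\le i\le11M$, and $k\le6n/i$.

Let $\Omega$ be the disjoint union of a set $\Omega_0$ of size $k_0$ and of \emph{classes} $\Omega_1,\dots,\Omega_M$. Each class has $k$ positive and $k$ negative elements. Let $A$ be the $[M]\times\Omega$ matrix whose row $q$ carries these signs on $\Omega_q$ and is zero elsewhere. The space
\[
W=\{y\in\R^\Omega:Ay\in\mathcal H\}
\]
has dimension $n+1$. The orthogonal projection onto it is $\pi=I-\frac1{2k}A^T\Pi A$, where $\Pi$ projects onto $\ker H$. From $HH^T\succeq2tI$ we get $\Pi_{qq}\ge\frac12$. Define
\[
\ell_\omega=\|\pi e_\omega\|\in[0.9,1],\qquad x_\omega=\pi e_\omega/\ell_\omega,\qquad K=\conv\{x_\omega:\omega\in\Omega\}.
\]
Distinct elements $\omega,\omega'$ of one class satisfy
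\begin{equation}\label{angle}
|x_\omega\cdot x_{\omega'}|\ge1/(4k).
\end{equation}

The vector $\ell=(\ell_\omega)$ is constant on each class, so $\ell\in W$ and $\ell\cdot x_\omega=1$. Thus $K$ is an $n$-polytope. Moreover, $\sum\ell_\omega^2=n+1$, $\sum\ell_\omega^2x_\omega=\ell$ and $\sum\ell_\omega^2x_\omega x_\omega^T=\pi$. For every $j$-space $J\subset W\cap\ell^\perp$ and every $z\in J$ we therefore have $\sum\ell_\omega^2\|P_Jx_\omega-z\|^2\ge j$. Hence
\begin{equation}\label{outer}
R_j(K)\ge\sqrt{j/(n+1)} .
\end{equation}

\begin{lemma}\label{inner}
If $c$ is small enough, then $1/r_i(K)\ge i\,(1+1/(2500k^2))$.
\end{lemma}

\begin{proof}
Put $\rho=1/r_i(K)$; we may assume $\rho\le2i$. The polytope $\rho K$ contains a unit ball parallel to an $i$-space $E\subset W$. Its center is $\pi\lambda$ for some $\lambda\in\R^\Omega_{\ge0}$ with $\ell\cdot\lambda=\rho$. Let $P=P_E$. A nonnegative vector of $W$ defines a nonnegative function on $K$, so
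\begin{equation}\label{test}
\|Py\|\le y\cdot\lambda\qquad\text{for }y\in W,\ y\ge0 .
\end{equation}

Let $S_0$ be the set of classes in which more than $\delta k$ elements have $\lambda_\omega>\delta$. Since $\sum\lambda_\omega\le33M$ and $k$ is large, $|S_0|\le\eta M$. Take $S$ and $f_q$ from Lemma~\ref{code}. Let $\Omega''$ consist of the elements $\omega\in\Omega_q$ with $q\in[M]\setminus S$ and $\lambda_\omega\le\delta$. Put $\Omega'=\Omega\setminus\Omega''$ and $\tau=\sum_{\Omega''}\lambda_\omega$.

For $q\notin S$, let $w_q^+$ and $w_q^-$ be the uniform probability vectors on the positive and on the negative elements of $\Omega_q\cap\Omega''$. Each of these sets has at least $k/2$ elements. Put
\[
w_q=\tfrac12(w_q^++w_q^-)\in W,\qquad\bar\lambda_q=w_q\cdot\lambda,\qquad Lf=\tfrac12\sum_{q\notin S}f(q)(w_q^+-w_q^-),
\]
where $f\in\R^M$ vanishes on $S$. Then $\bar\lambda_q\le\delta$, $\sum\bar\lambda_q\le\tau/k$, $ALf=f$ and $\|Lf\|^2\le\|f\|^2/k$. Suppose $z\ge0$ and $z+Lf\in W$. Applying \eqref{test} to $w=\sum|f(q)|w_q$ and to $z+Lf+w$ gives
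\begin{equation}\label{test2}
\|P(z+Lf)\|\le z\cdot\lambda+3\sum_{q\notin S}|f(q)|\bar\lambda_q .
\end{equation}

Let $G$ be the matrix with columns $Lf_q$, and put $y_\omega=e_\omega-GAe_\omega$. The vectors $y_\omega$ and $Gh_p$ lie in $W$. A class outside $S$ has at most $\delta k$ elements in $\Omega'$. So \eqref{test2} and Lemma~\ref{code} yield
\begin{gather}
\sum_{\Omega'}\ell_\omega\|Py_\omega\|\le\sum_{\Omega'}\ell_\omega\lambda_\omega+9\delta\tau,\label{heavy}\\
\sum_{\Omega''}\|Py_\omega\|\le7\tau,\qquad\sum_p\|PGh_p\|\le4t\tau/k .\notag
\end{gather}
For $\omega\in\Omega''$ they also give $\|Pe_\omega\|\le\|Py_\omega\|+k^{-1/2}\le4\delta+k^{-1/2}$.

Now write
\[
i=\tr P=\sum_\omega Pe_\omega\cdot Py_\omega+\tr(GAP).
\]
The columns of $AP$ lie in $\mathcal H$, so $AP=H^TBP$ with $B=(HH^T)^{-1}HA$ and $\|B\|\le\sqrt k$. Hence $\tr(GAP)\le\|B\|\sum_p\|PGh_p\|\le4t\tau/\sqrt k$. Put $a_\omega=\ell_\omega Py_\omega$. For large $k$, these estimates and \eqref{heavy} give
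\begin{equation}\label{two}
i\le\sum_{\Omega'}x_\omega\cdot a_\omega+\tau/2,\qquad\rho\ge\sum_{\Omega'}\|a_\omega\|+0.8\,\tau .
\end{equation}

Let $\eps=1/(25k)$ and $\kappa=\eps^2/2$. Call $\omega\in\Omega'$ \emph{aligned} if $x_\omega\cdot a_\omega>(1-\kappa)\|a_\omega\|$. In that case $u_\omega=a_\omega/\|a_\omega\|\in E$ satisfies $\|u_\omega-x_\omega\|<\eps$.

Each class contains at most one aligned $\omega$ with $\|y_\omega\|\le2$. Indeed, suppose that $\omega'$ is a second one. The columns of $G$ vanish on $\Omega'$, so $z=\ell_\omega y_\omega$ satisfies $z\cdot x_\omega=1$ and $z\cdot x_{\omega'}=0$. Therefore
\[
\|a_\omega\|=z\cdot u_\omega\ge1-2\eps\ge\tfrac12,\qquad
\|a_\omega\|\,|u_\omega\cdot u_{\omega'}|=|z\cdot u_{\omega'}|\le2\eps .
\]
This implies $|x_\omega\cdot x_{\omega'}|\le6\eps$, contrary to \eqref{angle}.

These aligned elements contribute at most $2M$ to $\sum\|a_\omega\|$, and so does $\Omega_0$. An element $\omega\in\Omega'$ with $\|y_\omega\|>2$ lies in a class $q\in S$, and $\|y_\omega\|\le\|y_\omega\|^2-1\le\|f_q\|^2/k$. Such elements contribute at most $2\sum_{q\in S}\|f_q\|^2\le2\delta^2M$. Thus the sum of $\|a_\omega\|$ over all aligned $\omega$ is at most $5M\le i/2$. By \eqref{two}, $i\le(1-\kappa)\rho+\kappa i/2$, and so $\rho\ge i(1+\kappa/2)$.
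\end{proof}

We have $k\le6n/i$, and $i\ge100\,n^{2/3}$ means $1/i\le10^{-6}(i/n)^2$. So \eqref{outer} and Lemma~\ref{inner} give
\[
\frac{\Phi(n,i)}{\sigma(n,i)}\ge\frac{1+(i/n)^2/90000}{1+1/(2i)}\ge1+10^{-5}(i/n)^2 .
\]
This completes the proof of Theorem~\ref{th2}.

\section{Connections to neighborly polytopes}\label{se:final}

Our methods do not locate the transition between the two regimes, but the construction suggests a value for it. Apply the construction in the proof of Lemma~\ref{inner} to the indicator vector $\lambda$ of a set of at most $i$ vertices. For each other vertex, the corresponding vector $y_\omega+w$ is a nonnegative element of $W$ that is positive at this vertex and vanishes on the set. So any $i$ vertices of $K$ span a face. By \eqref{angle} these faces are slightly distorted, and Lemma~\ref{inner} shows that no ball elsewhere in $K$ makes up for the distortion.

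An $n$-polytope in which any $\lfloor n/2\rfloor+1$ vertices span a face is a simplex. This mechanism is therefore unavailable for $i>n/2$, and we ask whether Theorem~\ref{th1} holds with $c=1/2$. Theorem~\ref{th1} is an asymptotic statement, and our proof does not decide whether the regular simplex is exactly extremal in its range.

\begin{thebibliography}{99}
\bibitem{Ba} K.~Ball, Ellipsoids of maximal volume in convex bodies, \emph{Geom. Dedicata} 41 (1992), 241--250.
\bibitem{BGIKS} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff, M.~Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, \emph{Proc. 46th Allerton Conference}, 2008.
\bibitem{Br} R.~Brandenberg, Radii of regular polytopes, \emph{Discrete Comput. Geom.} 33 (2005), 43--55.
\bibitem{BT} R.~Brandenberg, T.~Theobald, Radii minimal projections of polytopes and constrained optimization of symmetric polynomials, \emph{Adv. Geom.} 6 (2006), 71--83.
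\bibitem{BDH} G.~Brito, I.~Dumitriu, K.~D.~Harris, Spectral gap in random bipartite biregular graphs and applications, \emph{Combin. Probab. Comput.} 31 (2022), 229--267.
\bibitem{DG} S.~Dasgupta, A.~Gupta, An elementary proof of a theorem of Johnson and Lindenstrauss, \emph{Random Structures Algorithms} 22 (2003), 60--65.
\bibitem{GM} B.~Gonz\'alez Merino, Improving bounds for the Perel'man--Pukhov quotient for inner and outer radii, arXiv:1601.06997.
\bibitem{GMR} B.~Gonz\'alez Merino, B.~Mar\'in Gimeno, M.~Runge, On the Perelman--Pukhov quotient of successive radii: better and asymptotically optimal bounds, arXiv:2606.30241.
\bibitem{Jo} F.~John, Extremum problems with inequalities as subsidiary conditions, in \emph{Studies and Essays Presented to R.~Courant}, Interscience, 1948, 187--204.
\bibitem{Pe} G.~Ya.~Perel'man, $k$-radii of a convex body, \emph{Siberian Math. J.} 28 (1987), 665--666.
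\bibitem{Pi} G.~Pisier, Grothendieck's theorem, past and present, \emph{Bull. Amer. Math. Soc.} 49 (2012), 237--323.
\bibitem{Pu79} S.~V.~Pukhov, Inequalities between the Kolmogorov and the Bernstein diameters in a Hilbert space, \emph{Math. Notes} 25 (1979), 320--326.
\bibitem{Pu80} S.~V.~Pukhov, Kolmogorov widths of a regular simplex, \emph{Moscow Univ. Math. Bull.} 35 (1980), 38--41.
\bibitem{RV} M.~Rudelson, R.~Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron. Commun. Probab.} 18 (2013), no.~82.
\bibitem{SS} M.~Sipser, D.~Spielman, Expander codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1710--1722.
\bibitem{Ul} M.~Ullrich, On bounds between all s-numbers and widths of convex sets, arXiv:2608.05024.
\bibitem{VVYZ} K.~Varadarajan, S.~Venkatesh, Y.~Ye, J.~Zhang, Approximating the radii of point sets, \emph{SIAM J. Comput.} 36 (2007), 1764--1776.
\end{thebibliography}

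\end{document}
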